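# A short proof that lattices of rank at least three are Frobenius stable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bader, Lubotzky, Sauer and Weinberger proved that an irreducible lattice in a semisimple Lie group whose non-compact factors have rank at least 3 is Frobenius stable, assuming the congruence subgroup property when some factor is Hermitian. We give a short proof that also removes this assumption. It starts from the same cohomological theorems of Bader and Sauer. Deligne's theorem is replaced by the integrality of a Chern number, and the exterior square and spectral sequence computations are replaced by a commutator identity.

## 1. Introduction

Write $\|X\|=(\operatorname{tr}X^*X)^{1/2}$. Maps $\varphi_n\colon\Gamma\to U(k_n)$ form an *asymptotic homomorphism* if $\|\varphi_n(g)\varphi_n(h)-\varphi_n(gh)\|\to0$ for all $g,h\in\Gamma$. The group $\Gamma$ is *Frobenius stable* if for every asymptotic homomorphism there are homomorphisms $\psi_n\colon\Gamma\to U(k_n)$ with $\|\psi_n(g)-\varphi_n(g)\|\to0$ for all $g$.

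As in the proofs of [BLSW], semisimple Lie groups are connected and have finite centre. Remark 7 allows finitely many components.

**Theorem 1.** *Let $G$ be a semisimple Lie group all of whose non-compact simple factors have real rank at least $3$. Then every irreducible lattice $\Gamma<G$ is Frobenius stable.*

### Previous results

De Chiffre, Glebsky, Lubotzky and Thom [DGLT] proved that a finitely presented group is Frobenius stable if its second cohomology vanishes for all unitary coefficients. For the lattices of Theorem 1, Bader and Sauer [BS] proved this vanishing for coefficients without invariant vectors. The difficulty is that $H^2(\Gamma,\mathbb R)\ne0$ when $G$ has a Hermitian factor.

Bader, Lubotzky, Sauer and Weinberger [BLSW, Theorem 1.3] proved Theorem 1 when $G$ has no Hermitian factor or $\Gamma$ has the congruence subgroup property. That property is still open for some anisotropic groups defined by division algebras; see [R]. Their proof, the only one I know of, has three steps.

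1. They prove cohomology vanishing for the non-abelian exterior square $\Gamma\wedge\Gamma$. This uses Schur coverings, two spectral sequence computations and a reduction to irreducible representations.
2. Using a third spectral sequence, they compare $\Gamma\wedge\Gamma$ with the preimage $\tilde\Gamma$ of $\Gamma$ in the universal cover of $G$.
3. They descend stability from $\tilde\Gamma$ to $\Gamma$ by Deligne's theorem [De] on the profinite radical of $\tilde\Gamma$, which requires the congruence subgroup property.

### What is new

We keep their idea of passing to a central extension, but use none of these three steps. Theorem 1, which has no congruence hypothesis, follows from a new general criterion. A *Hilbert $\Gamma$-module* is a real Hilbert space with an orthogonal action of $\Gamma$.

**Theorem 2.** *Let $\Gamma$ be a finitely presented group such that*

* **(a)** *$H^1(\Gamma,V)=0$ for every Hilbert $\Gamma$-module $V$;*
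* **(b)** *$H^2(\Gamma,V)=0$ for every Hilbert $\Gamma$-module $V$ with $V^\Gamma=0$;*
* **(c)** *every non-zero class in $H^2(\Gamma,\mathbb R)$ has non-zero cup square.*

*Then $\Gamma$ is Frobenius stable.*

The role of (c) is as follows. An $n$-dimensional projective representation whose multiplier has small angle $\theta$ has squared Frobenius defect of order $n\theta^2$. Up to a constant, $n\theta^2$ is also a Chern number, so it cannot be both small and non-zero.

Section 2 proves Theorem 2 from textbook facts, including the part of [DGLT] that we need. Section 3 checks the hypotheses for lattices, using [BS] and classical facts on locally symmetric spaces. No result of [BLSW] is used. An independent appendix gives a direct proof of their companion theorem on operator norm instability.

## 2. Proof of Theorem 2

Since $H_2(\Gamma,\mathbb Z)$ is finitely generated, there are normalized integer-valued $2$-cocycles $c_1,\dots,c_m$ whose classes form a basis of $H^2(\Gamma,\mathbb R)$. Let $A=\mathbb Z^m$, with standard basis $a_1,\dots,a_m$. The cocycle $c=(c_1,\dots,c_m)$ defines a central extension
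$$1\to A\to E\to\Gamma\to1,\qquad (a,g)(b,h)=(a+b+c(g,h),\,gh).$$
The group $E$ is finitely presented. We write $x\mapsto\bar x$ for the projection to $\Gamma$.

We show that an asymptotic homomorphism of $\Gamma$ is close to representations of $E$, and then that these representations are trivial on $A$.

### 2.1. Vanishing

We only need coefficients on which $A$ acts trivially. The argument adapts the classical proof that a universal central extension has no non-split central extension.

**Lemma 3.** *$H^2(E,V)=0$ for every Hilbert $\Gamma$-module $V$.*

*Proof.* Consider the inflation–restriction sequence
$$0\to H^1(\Gamma,V)\to H^1(E,V)\to\operatorname{Hom}(A,V^\Gamma)\xrightarrow{\ \tau\ }H^2(\Gamma,V)\xrightarrow{\ \mathrm{inf}\ }H^2(E,V),$$
where $\tau(f)=\pm[f\circ c]$. By (b), applied to $(V^\Gamma)^\perp$,
$$H^2(\Gamma,V)=H^2(\Gamma,V^\Gamma)=H^2(\Gamma,\mathbb R)\otimes V^\Gamma .$$
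In these terms $\tau(f)=\pm\sum_j[c_j]\otimes f(a_j)$, so $\tau$ is bijective. Hence $\mathrm{inf}=0$, and (a) gives $H^1(E,V)=0$. It remains to show that $\mathrm{inf}$ is onto.

Let $1\to V\to L\to E\to1$ be an extension inducing the given action, and lift $a_j$ to $\ell_j\in L$. Since $a_j$ is central and acts trivially on $V$, the commutator $[\ell_j,x]=\ell_jx\ell_j^{-1}x^{-1}$ lies in $V$ and depends only on the image of $x\in L$ in $E$. The identity
$$[\ell_j,xy]=[\ell_j,x]\cdot x[\ell_j,y]x^{-1}$$
says that it is a $1$-cocycle on $E$. As $H^1(E,V)=0$, there is $v_j\in V$ with $[\ell_j,x]=[v_j,x]$ for all $x$. Thus $v_j^{-1}\ell_j$ is central in $L$.

These central lifts generate a subgroup $A'$ that maps isomorphically onto the free abelian group $A$. So $L/A'$ is an extension of $\Gamma$ by $V$, and $L$ is its pullback to $E$. ∎

### 2.2. Lifting

The next lemma is the defect-diminishing argument of [DGLT], with the observation that the module occurring in it is a $\Gamma$-module. We organize it by a minimization in the style of Ekeland's variational principle.

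**Lemma 4.** *For every asymptotic homomorphism $\varphi_n\colon\Gamma\to U(k_n)$ there are homomorphisms $\psi_n\colon E\to U(k_n)$ with $\|\psi_n(x)-\varphi_n(\bar x)\|\to0$ for all $x\in E$.*

*Proof.* Fix a finite presentation $E=\langle S\mid R\rangle$. Extend tuples $u,v\in U(k)^S$ multiplicatively to words, and put
$$D(u)=\sum_{r\in R}\|u(r)-1\|,\qquad \operatorname{dist}(u,v)=\sum_{s\in S}\|u(s)-v(s)\|.$$
Let $u_n(s)=\varphi_n(\bar s)$. Then $D(u_n)\to0$. Choose $t_n>0$ with $t_n\to0$ and $D(u_n)\le t_n^2$. Let $v_n$ minimize $D(v)+t_n\operatorname{dist}(v,u_n)$ on the compact space $U(k_n)^S$, and put $\delta_n=D(v_n)$.

Comparison with $u_n$ gives $\delta_n\le t_n^2$ and $\operatorname{dist}(v_n,u_n)\le t_n$. Hence
$$\|v_n(w)-\varphi_n(\bar w)\|\to0\quad\text{for every word }w. \tag{1}$$
Minimality and the triangle inequality give
$$\delta_n\le D(v')+t_n\operatorname{dist}(v',v_n)\quad\text{for all }v'\in U(k_n)^S. \tag{2}$$
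By (1), it suffices to show that $\delta_n=0$ for large $n$. Suppose not, and pass to a subsequence with all $\delta_n>0$. From now on $O(\cdot)$ and $o(\cdot)$ are taken along a fixed free ultrafilter.

In $P=\prod_nU(k_n)$ consider the normal subgroups
$$N=\{(x_n):\|x_n-1\|=O(\delta_n)\},\qquad N_0=\{(x_n):\|x_n-1\|=o(\delta_n)\}.$$
Let $V$ be the Hilbert space ultraproduct of the spaces $\mathfrak u(k_n)$ of skew-Hermitian matrices. It consists of the sequences of norm $O(1)$ modulo those of norm $o(1)$.

The map $(X_n)\mapsto(e^{\delta_nX_n})$ is an isomorphism $V\to N/N_0$. It is an injective homomorphism because $\|XY\|\le\|X\|\|Y\|$ for all matrices and $\|e^X-1-X\|\le\|X\|^2$ for skew-Hermitian $X$. It is onto because every unitary $x$ has a skew-Hermitian logarithm of norm at most $\frac\pi2\|x-1\|$. We obtain an extension
$$1\to V\to P/N_0\to P/N\to1,$$
in which $P/N$ acts orthogonally on $V$ by conjugation.

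Since $D(v_n)=\delta_n$, the sequence $(v_n)$ defines a homomorphism $E\to P/N$, and hence an action of $E$ on $V$. This action factors through $\Gamma$. Indeed, if $\bar w=1$ then $\|v_n(w)-1\|\to0$ by (1), and $\|xXx^{-1}-X\|\le2\|x-1\|\|X\|$ for unitary $x$.

By Lemma 3, the pullback of the extension to $E$ splits, so the homomorphism lifts to $E\to P/N_0$. Representing the images of the generators in $P$, we get tuples $v_n'$ with
$$\operatorname{dist}(v'_n,v_n)=O(\delta_n),\qquad D(v_n')=o(\delta_n).$$
Now (2) gives $\delta_n=o(\delta_n)$, a contradiction. ∎

### 2.3. Descent

The next lemma is the classical computation of the Chern classes of a projectively flat bundle. Dadarlat and Glebe [DG, Theorem 1.1] give a version for almost representations and use it to obstruct perturbations. Here it serves to prove stability.

**Lemma 5.** *Let $\sigma$ be a normalized real $2$-cocycle on $\Gamma$, and let $\rho\colon\Gamma\to U(n)$ satisfy $\rho(g)\rho(h)=e^{2\pi i\sigma(g,h)}\rho(gh)$. Then $n\langle[\sigma]^2,z\rangle\in\mathbb Z$ for every $z\in H_4(\Gamma,\mathbb Z)$.*

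*Proof.* The class $z$ comes from a finite simplicial complex mapping to $B\Gamma$. Replacing the complex by an open regular neighbourhood in Euclidean space, we see that $z$ comes from an integral homology class of a smooth manifold $M\to B\Gamma$.

On a good open cover of $M$, the associated principal $\Gamma$-bundle has constant transition elements $g_{jk}$. The pullback of $[\sigma]$ is the class of the Čech cocycle $\sigma(g_{jk},g_{kl})$. The Čech–de Rham isomorphism [BT, §§8–9] provides real functions $f_{jk}$ and $1$-forms $\alpha_j$ with
$$f_{jk}+f_{kl}-f_{jl}=\sigma(g_{jk},g_{kl}),\qquad \alpha_k-\alpha_j=df_{jk},$$
and the global closed form $\omega=d\alpha_j$ represents this class up to sign.

By the first identity, the functions $e^{-2\pi if_{jk}}\rho(g_{jk})$ are the transition functions of a rank $n$ complex vector bundle. By the second, the operators $d-2\pi i\alpha_j$ define a connection on it. Its curvature is $-2\pi i\,\omega I_n$, so by Chern–Weil theory its total real Chern class is $(1+[\omega])^n$. Its first two Chern classes, $n[\omega]$ and $\binom n2[\omega]^2$, are integral. Therefore so is
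$$(n[\omega])^2-2\tbinom n2[\omega]^2=n[\omega]^2. \qquad ∎$$

**Lemma 6.** *There is $\eta>0$ such that every finite-dimensional unitary representation $\psi$ of $E$ that is non-trivial on $A$ satisfies $\sum_j\|\psi(a_j)-1\|^2\ge\eta$.*

*Proof.* Each $z\in H_4(\Gamma,\mathbb Z)$ defines a quadratic form $q_z(\theta)=\langle[\theta\cdot c]^2,z\rangle$ on $\mathbb R^m$. By (c), the only common zero of these forms is $0$. They span a finite-dimensional space, so the same is true of a finite set $Q$ of them. Choose $C>0$ with $|q(\theta)|\le C|\theta|^2$ for all $q\in Q$ and all $\theta$.

Since $\psi$ is non-trivial on $A$, there is a joint eigenspace of $\psi(A)$, of some dimension $n\ge1$, with character $a\mapsto e^{2\pi i\theta\cdot a}$ where $0\ne\theta\in[-\frac12,\frac12]^m$. It is $E$-invariant because $A$ is central. On it, $\rho(g)=\psi(0,g)$ satisfies the hypothesis of Lemma 5 with $\sigma=\theta\cdot c$.

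So $nq(\theta)$ is a non-zero integer for some $q\in Q$, which gives $n|\theta|^2\ge1/C$. Hence
$$\sum_j\|\psi(a_j)-1\|^2\ \ge\ n\sum_j|e^{2\pi i\theta_j}-1|^2\ \ge\ 16\,n|\theta|^2\ \ge\ 16/C. \qquad ∎$$

*Proof of Theorem 2.* Given $\varphi_n$, take $\psi_n$ from Lemma 4. Since $\bar a_j=1$, we have $\|\psi_n(a_j)-1\|\to0$ for each $j$. By Lemma 6, $\psi_n$ factors through $\Gamma$ for all large $n$. ∎

## 3. Proof of Theorem 1

Lattices in semisimple Lie groups are finitely presented, so we only have to check (a)–(c). For this and the other standard facts on lattices, see [M].

We may assume that $G$ is adjoint and has no compact factors. Indeed, passing to that quotient of $G$ divides $\Gamma$ by a finite normal subgroup $F$. Inflation $H^*(\Gamma/F,V^F)\to H^*(\Gamma,V)$ is an isomorphism, and for $V=\mathbb R$ it respects products.

Let $X$ be the symmetric space of $G$. We use the two theorems of Bader and Sauer on which [BLSW] also rests. They hold for every irreducible lattice $\Lambda<G$.

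* **(BS1)** [BS, Theorem B]. If $V$ is a unitary representation with $V^\Lambda=0$, then $H^j(\Lambda,V)=0$ for all $j$ less than the smallest real rank of a simple factor of $G$.
* **(BS2)** [BS, Theorem C]. Restriction $H^j_c(G,\mathbb R)\to H^j(\Lambda,\mathbb R)$ is an isomorphism for $j<\operatorname{rank}_{\mathbb R}G$.

By van Est's theorem, $H_c^*(G,\mathbb R)$ is the algebra of $G$-invariant forms on $X$. For torsion-free $\Lambda$, restriction sends such a form to its de Rham class on $\Lambda\backslash X$.

**Conditions (a) and (b).** Condition (a) is Kazhdan's property (T), and (b) follows from (BS1). Real or non-separable coefficients make no difference: one can complexify, and every cocycle takes values in a separable invariant subspace.

**Condition (c).** Let $\Lambda<\Gamma$ be torsion-free of finite index, and put $M=\Lambda\backslash X$. Restriction embeds the ring $H^*(\Gamma,\mathbb R)$ in $H^*(M,\mathbb R)$. By (BS2), a non-zero class in $H^2(M,\mathbb R)$ is represented by a non-zero invariant $2$-form $\omega$. Such a form is a linear combination of the Kähler forms of the Hermitian factors of $X$. We must show that $[\omega]^2\neq0$.

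Suppose first that $G$ is not simple. The form $\omega^2$ is non-zero, as one sees by restricting to a factor that occurs in $\omega$. Since $\operatorname{rank}_{\mathbb R}G\ge6$, (BS2) applies in degree $4$ and gives $[\omega]^2\ne0$.

Suppose now that $G$ is simple. Then $X$ is an irreducible Hermitian domain of rank at least $3$, and $\omega$ is a non-zero multiple of its Kähler form. By Margulis' theorem $\Lambda$ is arithmetic. By Baily–Borel [BB], $M$ is Zariski open in a projective variety $M^*$, and $M^*\setminus M$ is a finite, possibly empty, union of quotients of proper boundary components of $X$. These components have complex codimension at least $3$, by the classical list [W]:

| Group | Largest proper boundary component | Codimension |
|---|---|---|
| $\mathrm{Sp}_{2g}(\mathbb R)$, $g\ge3$ | $\mathrm{Sp}_{2g-2}(\mathbb R)$ | $g$ |
| $\mathrm{SU}(p,q)$, $p,q\ge3$ | $\mathrm{SU}(p-1,q-1)$ | $p+q-1$ |
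| $\mathrm{SO}^*(2n)$, $n\ge6$ | $\mathrm{SO}^*(2n-4)$ | $2n-3$ |
| $E_{7(-25)}$ | $\mathrm{SO}(10,2)$ | $17$ |

So a generic two-dimensional linear section $Y$ of $M^*$ misses the boundary. By Bertini's theorem it is a smooth compact complex surface in $M$. Then $\int_Y\omega^2>0$, so $[\omega]^2\ne0$.

This proves (c), and Theorem 2 applies. ∎

**Remark 7.** The proof also gives stability of any group $\Gamma$ with a normal subgroup $\Gamma_0$ of finite index satisfying the hypotheses of Theorem 2. In particular, $G$ may have finitely many components.

To see this, let $A$ be the $\Gamma$-module $H_2(\Gamma_0,\mathbb Z)/\text{torsion}$. Choose a class in $H^2(\Gamma_0,A)$ that evaluates on $H_2(\Gamma_0,\mathbb Z)$ as the quotient map $p$. Let $E$ be the extension of $\Gamma$ defined by its corestriction. The class of the restricted extension $E_0\to\Gamma_0$ evaluates as $[\Gamma:\Gamma_0]\,p$, so Lemmas 3 and 6 hold for $E_0$. Since $H^2(E,V)$ embeds in $H^2(E_0,V)$, Lemma 3 holds for $E$, and hence so does Lemma 4. Now apply Lemma 6 to $\psi_n|_{E_0}$.

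## Appendix. Operator norm instability

The companion theorem [BLSW, Theorem 1.5] rests on Dadarlat's criterion [Da]: a finitely generated linear group with non-zero real cohomology in some positive even degree is not stable in the operator norm. To find such cohomology, [BLSW] uses Wolf's classification of symmetric rational homology spheres and Borel's classification of transitive actions on spheres. One can instead write the classes down.

**Theorem 8.** *Let $G$ be a non-compact connected semisimple Lie group with finite centre. Suppose that its symmetric space $X$ is neither an odd-dimensional real hyperbolic space nor $\mathrm{SL}_3(\mathbb R)/\mathrm{SO}(3)$. Then no cocompact lattice $\Gamma<G$ is operator norm stable.*

*Proof.* Stability passes to quotients by finite normal subgroups, because a unitary of bounded order that is close enough to $1$ equals $1$. So we may assume that $G$ is adjoint without compact factors.

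A non-zero invariant form $\beta$ on $X$ gives a non-zero class in $H^*(\Gamma,\mathbb R)$, because $*\beta$ is closed and $\int\beta\wedge*\beta>0$ on a compact quotient. We need such a form of positive even degree. If $\dim X$ is even, take the volume form. If $\dim X$ is odd, any $\beta$ with $0<\deg\beta<\dim X$ suffices, since $\beta$ or $*\beta$ has even degree. If $X$ is reducible, take the volume form of a factor.

By Cartan's list [H, Ch. X], the remaining odd-dimensional spaces fall under three cases. In each we give a $K$-invariant alternating form on $\mathfrak p$, where $\mathfrak g=\mathfrak k\oplus\mathfrak p$ is the Cartan decomposition. Let $e_{jk}$ be the matrix units and $s_{jk}=e_{jk}+e_{kj}$. Alternation means the signed sum over all permutations.

* *$G$ is complex and $\dim X>3$.* Here $\mathfrak p\cong\mathfrak k$. Take $\kappa([Y_1,Y_2],Y_3)$, where $\kappa$ is the Killing form.
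* *$\mathfrak g=\mathfrak{so}(p,q)$ with $p,q\ge3$.* Here $\mathfrak p$ consists of the real $p\times q$ matrices. The alternation of $\operatorname{tr}(Y_1Y_2^tY_3Y_4^t)$ takes the value $4$ on $(e_{11},e_{21},e_{22},e_{12})$. Only the identity and the three double transpositions contribute.
* *$\mathfrak g=\mathfrak{sl}_n(\mathbb R)$ or $\mathfrak{sl}_n(\mathbb H)$ with $n\ge4$.* Here $\mathfrak p$ consists of the traceless self-adjoint matrices. The alternation of $\operatorname{Re}\operatorname{tr}(Y_1\cdots Y_5)$ takes the value $10$ on $(e_{11}-e_{44},\,s_{12},\,e_{22}-e_{44},\,s_{23},\,s_{31})$. Only the ten dihedral permutations contribute, and all are even. ∎
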